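# A short proof of the strong Lefschetz property for the Harima–Isogawa–Watanabe complete intersections

Claude

*Autonomous unpublished manuscript*

**Abstract.** Harima, Isogawa and Watanabe proved the strong Lefschetz property for complete intersections generated by consecutive power sums and elementary symmetric polynomials. We give a one-page proof: take the symmetric part of a monomial complete intersection and adjoin roots of monic polynomials. A single explicit basis then gives the property for every colon ideal in their binary tree, and also recovers their structure theorems.

## 1. Introduction

Let $K$ be a field of characteristic zero and let $R=K[x_1,\dots,x_n]$ be standard graded. Write $p_r$ for the power sums and $e_r$ for the elementary symmetric polynomials. For $a\ge1$ and $0\le m\le n$, put
$$I_n(a,m)=(p_a,\dots,p_{a+m-1},\,e_{m+1},\dots,e_n),\qquad A_n(a,m)=R/I_n(a,m).$$
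A graded Artinian algebra $A$ has the *strong Lefschetz property* (SLP) if, for some $\ell\in A_1$, all the maps $\ell^r:A_i\to A_{i+r}$ have maximal rank.

The main theorem of Harima, Isogawa and Watanabe is the following.

**Theorem A** ([HIW, Theorem 5.3]). *Every $A_n(a,m)$ is an Artinian complete intersection with the SLP.*

Their binary tree also contains colon ideals. Put $I=I_n(a,m)$, $z=x_n$ and $d=n+(a-1)m$.

**Theorem B** ([HIW, Remark 5.4]). *For $0\le k<d$, the algebra $R/(I:z^k)$ has the SLP.*

### Previously known proofs

The only proof I know of these theorems in full is that of [HIW]. It computes generators of all the ideals $I:z^k$ using Newton's identities, matrix identities and repeated differentiation, separately for $m=n$ and $m<n$. It then determines the central simple modules and inducts on $n$, using the criterion of [HW2, Theorem 1.2].

The case $m=n$ of Theorem A is older [HW3, Proposition 7.1]. That proof uses the SLP of the coinvariant algebra and the theorem on finite free extensions [HW3, Theorem 6.1], which is proved there with central simple modules. A later proof of the extension theorem is in [IMM].

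### What is new

The contribution is the proof, which rests on two observations.

1. On symmetric polynomials, the relations $e_{m+1}=\dots=e_n=0$ just set $n-m$ variables to zero. An averaging argument then treats all $m$ at once (Lemma 2).
2. Before taking invariants, multiplication by $z$ has a monomial Jordan basis (Lemma 3). This short lemma replaces the colon ideal computations of [HIW, §§3–4].

Section 2 is the complete proof of Theorem A, and Section 3 proves Theorem B. Neither uses Newton's identities, Gorenstein duality, central simple modules, the general free extension theorem, or the SLP of the coinvariant algebra. The only Lefschetz input is the textbook $\mathfrak{sl}_2$ fact (L1) below, on which the earlier proofs also depend. Section 4, which is not needed for the SLP, recovers the structure theorems of [HIW].

Some ideas are borrowed. The use of the symmetric part of a monomial complete intersection comes from the case $m=n$ in [HW3]. Lemma 1 is a module form of the simple extension theorem of [HW1] and [HP], and we prove it by a degeneration in the spirit of [IMM]. The degeneration in Section 3 is modelled on the usual argument for blow-ups; compare [IMMSW].

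## 2. Proof of Theorem A

### Standard facts

Let $V$ be a finite-dimensional graded vector space. Call an operator $L$ of degree one on $V$ *$c$-Lefschetz* if $L^{c-2i}:V_i\to V_{c-i}$ is bijective for all integers $i\le c/2$. Then $L^r:V_i\to V_{i+r}$ is injective if $2i+r\le c$ and surjective otherwise.

A finite-dimensional graded module over a graded algebra $B$ is *Lefschetz* if some $\ell\in B_1$ acts on it as a $c$-Lefschetz operator for some $c$. A quotient ring of $R$ that is a Lefschetz $R$-module therefore has the SLP.

**(L1)** If $L$ is $c$-Lefschetz and $L'$ is $c'$-Lefschetz, then $L\otimes1+1\otimes L'$ is $(c+c')$-Lefschetz.

Indeed, $L$ is $c$-Lefschetz exactly when it is the raising operator of an $\mathfrak{sl}_2$-representation in which $V_i$ has weight $2i-c$, and representations can be tensored. In particular, the sum of the variables is $\sum(d_j-1)$-Lefschetz on $K[t_1,\dots,t_r]/(t_1^{d_1},\dots,t_r^{d_r})$ [S], [W].

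**(L2)** If a group $G$ acts on $V$, preserving degrees and commuting with a $c$-Lefschetz operator $L$, then $L$ is $c$-Lefschetz on $V^G$. This holds because the inverse of an equivariant bijection is equivariant.

**(L3)** If $L(t)$ depends polynomially on $t$ and $L(0)$ is $c$-Lefschetz, then so is $L(t)$ for some $t\ne0$. This holds because the condition is the nonvanishing of finitely many determinants, and $K$ is infinite.

We also need a classical fact about symmetric polynomials. Let $S_i$ permute $x_1,\dots,x_i$, and put $f_i=\prod_{j\le i}(T-x_j)$. Then
$$R^{S_{i-1}}=R^{S_i}[x_i]\cong R^{S_i}[T]/(f_i)\qquad(1\le i\le n).\tag{1}$$
For the equality, divide $f_i$ by $T-x_i$ to see that the elementary symmetric polynomials in $x_1,\dots,x_{i-1}$ lie in $R^{S_i}[x_i]$. For the isomorphism, a polynomial over $R^{S_i}$ that vanishes at $x_i$ vanishes at all of $x_1,\dots,x_i$, so its remainder modulo $f_i$ is zero.

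### Two lemmas

**Lemma 1.** *Let $V$ be a Lefschetz $B$-module, and let $B'=B[x]/(x^r+b_1x^{r-1}+\dots+b_r)$, where $\deg x=1$ and $b_j\in B_j$. Then $V\otimes_BB'$ is a Lefschetz $B'$-module.*

*Proof.* Let $\ell\in B_1$ be Lefschetz on $V$. We have $V\otimes_BB'=\bigoplus_{i=0}^{r-1}Vx^i$. For $t\neq0$, let $\delta_t$ multiply $Vx^i$ by $t^{-i}$, and put $L(t)=\delta_t(\ell+tx)\delta_t^{-1}$. Then
$$L(t)(vx^i)=\ell vx^i+\begin{cases}vx^{i+1},& i<r-1,\\[2pt] -\sum_{j=1}^r t^jb_jv\,x^{r-j},& i=r-1.\end{cases}$$
This is polynomial in $t$, and $L(0)$ is the operator $\ell\otimes1+1\otimes x$ on $V\otimes_K K[x]/(x^r)$. By (L1) and (L3), $\ell+tx$ is Lefschetz for some $t\ne0$. ∎

Put
$$\Lambda=R^{S_n}=K[e_1,\dots,e_n],\qquad Q=Q(a,m)=K[y_1,\dots,y_m]/(y_1^a,\dots,y_m^a).$$
Let $S_m$ permute the $y_j$. Make $Q$ a $\Lambda$-algebra by the substitution $g\mapsto g(y_1,\dots,y_m,0,\dots,0)$.

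**Lemma 2.** *The map $\Lambda\to Q^{S_m}$ is surjective, and its kernel is generated by $p_a,\dots,p_{a+m-1},e_{m+1},\dots,e_n$. Hence*
$$A_n(a,m)\cong Q^{S_m}\otimes_\Lambda R.$$

*Proof.* The case $m=0$ is clear, so let $m\ge1$. The substitution maps $\Lambda$ onto $K[y]^{S_m}$ with kernel $(e_{m+1},\dots,e_n)$. The map $K[y]^{S_m}\to Q^{S_m}$ is surjective by averaging, and it kills $p_r(y)$ for $r\ge a$.

Let $g$ lie in the kernel of this second map. Then $g$ is symmetric and each of its monomials is divisible by some $y_j^a$. So
$$g=\sum_{\sigma\in S_m}\sigma(y_m^ah)$$
for some $h\in K[y]$. Averaging $h$ over $S_{m-1}$ does not change this sum. By (1), applied to $K[y]$, we may therefore assume $h=\sum_{r=0}^{m-1}c_ry_m^r$ with each $c_r$ symmetric. Then
$$g=(m-1)!\sum_{r=0}^{m-1}c_r\,p_{a+r}(y).\qquad∎$$

**Proof of Theorem A.** The element $e_1$ acts on $Q$ as $y_1+\dots+y_m$. By (L1) and (L2), $Q^{S_m}$ is a Lefschetz $\Lambda$-module. By (1), Lemma 1 applies to each step of the tower
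$$\Lambda=R^{S_n}\subset R^{S_{n-1}}\subset\dots\subset R^{S_1}=R.$$
Hence $A_n(a,m)\cong Q^{S_m}\otimes_\Lambda R$ is a Lefschetz $R$-module. It is finite-dimensional and defined by $n$ forms, so it is a complete intersection. ∎

## 3. Proof of Theorem B

Lemma 2 gives $I_n(1,m)=(e_1,\dots,e_n)=I_n(2,0)$. **We may therefore assume $a\ge2$ from now on.**

Put $D=R^{S_{n-1}}=\Lambda[z]$ and $M=Q\otimes_\Lambda D$. By (1), $M=Q[z]/\big(z^{n-m}\prod_j(z-y_j)\big)$, so $\dim M=na^m$. In the coordinates $u_j=z-y_j$,
$$M=K[z,u_1,\dots,u_m]\big/\big((z-u_1)^a,\dots,(z-u_m)^a,\ z^{n-m}u_1\cdots u_m\big).$$

For a $D$-module $V$ with a $D$-linear action of $S_m$, put
$$\Phi(V)=V^{S_m}\otimes_DR.$$
This functor is exact, because $K$ has characteristic zero and $R$ is free over $D$. It commutes with multiplication by $z$. Since $D$ is free over $\Lambda$, Lemma 2 gives $\Phi(M)=R/I$. Writing $M^{(k)}=M/(0:z^k)$, we obtain
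$$\Phi(M^{(k)})=R/(I:z^k).\tag{2}$$

For $\beta\in\{0,\dots,a-1\}^m$, let $s(\beta)$ be the size of its support $\{j:\beta_j\ne0\}$.

**Lemma 3.** *The monomials $z^iu^\beta$ with $\beta\in\{0,\dots,a-1\}^m$ and $0\le i<d-a\,s(\beta)$ form a basis of $M$. Moreover, $z^{d-a\,s(\beta)}u^\beta=0$.*

*Proof.* The relation $(z-u_j)^a=0$ shows that $u_j$ divides $z^a$ in $M$. Since
$$d-a\,s(\beta)=(n-m)+a\,(m-s(\beta)),$$
the element $z^{d-a\,s(\beta)}u^\beta$ is a multiple of $z^{n-m}u_1\cdots u_m=0$.

The same relations show that the $u^\beta$ generate $M$ over $K[z]$. So the listed monomials span $M$. The average value of $s(\beta)$ is $m(a-1)/a$, so their number is $a^m(d-m(a-1))=na^m=\dim M$. ∎

This is a Jordan basis for $z$. Hence $M^{(k)}$ has the basis
$$z^iu^\beta,\qquad \beta\in\{0,\dots,a-1\}^m,\quad 0\le i<d-k-a\,s(\beta),\tag{3}$$
and $z^iu^\beta$ vanishes in $M^{(k)}$ for all larger $i$.

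**Proof of Theorem B.** Give the basis element $z^iu^\beta$ in (3) the weight $w=i+s(\beta)$. Multiplication by $z$ sends it to zero or to a basis element of weight $w+1$. For multiplication by $u_j$ there are three cases.

- If $\beta_j=0$, the product is zero or a basis element of weight $w+1$.
- If $0<\beta_j<a-1$, the product is a basis element with the same support and the same weight.
- If $\beta_j=a-1$, rewrite $u_j^a$ as a combination of the $z^ru_j^{a-r}$ with $1\le r\le a$. Each nonzero term is a multiple of a basis element, of weight $w+r$ if $r<a$ and of weight $w+a-1$ if $r=a$. All these weights exceed $w$.

Let $\delta_t$ multiply each basis element of weight $w$ by $t^w$, and put
$$\ell_t=t^{-1}z+u_1+\dots+u_m,\qquad L(t)=\delta_t\,\ell_t\,\delta_t^{-1}.$$
Then $L(t)$ is polynomial in $t$. At $t=0$, only multiplication by $z$ and the middle case survive.

Thus $L(0)$ preserves the span $W_S$ of the basis elements with any given support $S$. Suppose $W_S\neq0$ and put $s=|S|$. Dividing the basis monomials by $\prod_{j\in S}u_j$ identifies $W_S$ with
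$$K[z,\ u_j\ (j\in S)]\big/\big(z^{d-k-as},\ u_j^{a-1}\ (j\in S)\big),$$
with degrees raised by $s$. Under this identification $L(0)$ is the sum of the variables. By (L1), it is $c$-Lefschetz on $W_S$ with
$$c=2s+(d-k-as-1)+s(a-2)=d-k-1.$$
This number does not depend on $S$, so $L(0)$ is $c$-Lefschetz on all of $M^{(k)}$. By (L3), so is $\ell_t$ for some $t\ne0$.

Now $\ell_t$ is the image of the linear form $(t^{-1}+m)z-e_1\in D$. By (L2), $(M^{(k)})^{S_m}$ is a Lefschetz $D$-module. Applying Lemma 1 along the tower from $D$ to $R$, and using (2), we conclude that $R/(I:z^k)$ has the SLP. ∎

## 4. The structure of the tree

The basis (3) also gives the remaining theorems of [HIW]. The *central simple modules* of $(R/I,z)$ are the nonzero quotients
$$\frac{(I:z^{k+1})+(z)}{(I:z^k)+(z)},$$
listed in order of decreasing $k$. We keep the assumption $a\ge2$ and set $A_0(a,0)=K$ for all $a$. For $0\le k<d$, put
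$$s_k=\min\{m,\ \lfloor (d-k-1)/a\rfloor\}.$$
This sequence decreases from $s_0=\min(m,n-1)$ to $s_{d-1}=0$ in steps of at most one.

**Theorem C.** *We have $I:z^d=R$, and the following hold.*

1. *For $0\le k<d$, $\ (I:z^k)+(z)=I_{n-1}(a,s_k)R+(z)$.*
2. *Up to degree shifts, the central simple modules of $(R/I,z)$ are $A_{n-1}(a-1,s)$ for $s=0,\dots,\min(m,n-1)$.*
3. *For $0\le k<d$, the ideal $I:z^k$ is a complete intersection.*

Part 2 is [HIW, Theorems 3.1 and 4.1], where their $n+1$ is our $n$ and their $b+1$ is our $m$. Their case $a=1$ is our case $m=0$. Parts 1 and 3 say that the ideals $I:z^k$ form a binary tree of complete intersections in their sense.

*Proof.* By (3), $M^{(d)}=0$, so $I:z^d=R$ by (2).

*Part 1.* Let $N_s\subset Q$ be the ideal spanned by the monomials involving more than $s$ variables, so that $N_{-1}=Q$. Since $u_j\equiv-y_j$ modulo $z$, the basis (3) gives
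$$M^{(k)}/zM^{(k)}=Q/N_{s_k}.$$
For $0\le s\le s_0$, setting $y_{s+1}=\dots=y_m=0$ gives a $\Lambda$-linear isomorphism
$$(Q/N_s)^{S_m}\cong Q(a,s)^{S_s}.\tag{4}$$
Indeed, it matches the bases of monomial symmetric polynomials on the two sides. Both are indexed by the partitions with at most $s$ parts, each less than $a$.

Let $R'=R/(z)$ and $\Lambda'=D/(z)=(R')^{S_{n-1}}$. On modules killed by $z$, the functor $-\otimes_DR$ equals $-\otimes_{\Lambda'}R'$. So (2), (4) and Lemma 2 in $n-1$ variables give an isomorphism of $R$-modules
$$R/\big((I:z^k)+(z)\big)\cong Q(a,s_k)^{S_{s_k}}\otimes_{\Lambda'}R'\cong A_{n-1}(a,s_k).$$
Taking annihilators proves part 1.

*Part 2.* By exactness, the central simple modules are the nonzero modules among $\Phi(N_{s-1}/N_s)$, $s=0,\dots,s_0$. The isomorphism (4) identifies $(N_{s-1}/N_s)^{S_m}$ with
$$y_1\cdots y_s\,Q(a,s)^{S_s}\cong Q(a-1,s)^{S_s}.$$
By Lemma 2, $\Phi(N_{s-1}/N_s)\cong A_{n-1}(a-1,s)\ne0$.

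*Part 3.* We use induction on $k$, the case $k=0$ being part of Theorem A. Suppose that $k+1<d$ and that $J=I:z^k$ is generated by $n$ forms. By part 1, its image in $R'$ is generated by $n-1$ forms. By the graded Nakayama lemma, one generator of $J$ is redundant modulo $z$, so we can write $J=(g_1,\dots,g_{n-1},zh)$ with homogeneous generators.

The proper ideal $(g_1,\dots,g_{n-1},z)=J+(z)$ has finite colength, so its $n$ generators form a regular sequence. Hence $J:z=(g_1,\dots,g_{n-1},h)$. This ideal has finite colength and is proper by part 1, so it is a complete intersection. ∎
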